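\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\DeclareMathOperator{\dist}{dist}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vp}{\mathsf v}
\newcommand{\h}{\mathsf h}
\newcommand{\ds}{\mathsf d^*}
\newcommand{\sA}{\mathscr A}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title{Setpartitions and Periodic Partial Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B75}
\keywords{subsequence sum, setpartition, Partition Theorem, Kneser's Theorem, unique expression element}

\begin{abstract}
Let $G$ be an abelian group and let $S$ be a sequence over $G$ with no term repeated more than $n$ times. Suppose the set $\Sigma_n(S)$ of $n$-term subsums has at most $|S|-n$ elements, and let $H$ be its stabilizer. For $G$ finite and $n\geq \exp(G/H)+1$, Grynkiewicz partitioned $S$ into $n$ sets with sumset $\Sigma_n(S)$ so that the sets avoiding a few exceptional terms already add up to a coset of a nontrivial subgroup $K\leq H$. We extend this theorem to every $n$ and every abelian group, give a sharp bound for the number of sets needed to produce the periodic sum, and describe the configurations of several cosets that appear for small $n$. We also answer the questions that accompanied the theorem. In particular, one can always take $K=H$ if and only if $G/H$ is an elementary $2$-group or is cyclic of order at most $9$ or of order $11$.
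\end{abstract}

\maketitle

\section{Notation and Overview}

Let $G$ be an abelian group. For finite, nonempty $A_1,\ldots,A_n\subseteq G$, the sumset $\sum_{i=1}^nA_i$ consists of all $a_1+\ldots+a_n$ with $a_i\in A_i$. An element arising from just one tuple $(a_1,\ldots,a_n)$ is a \emph{unique expression} element. We write $nA$ for the sum of $n$ copies of $A$, and an empty sumset is $\{0\}$. The \emph{stabilizer} of $A$ is $\mathsf H(A)=\{g\in G:\;g+A=A\}$. We call $A$ \emph{$H$-periodic} if $H\leq\mathsf H(A)$, and \emph{aperiodic} if $\mathsf H(A)$ is trivial. The quotient map $G\to G/H$ is $\phi_H$. Intervals consist of integers, and $[a,b]g=\{ag,\ldots,bg\}$. With $C_m$ the cyclic group of order $m$, we put $\ds(G)=\sum_{i=1}^r(m_i-1)$ when $G\cong C_{m_1}\times\ldots\times C_{m_r}$ and $m_1\mid\ldots\mid m_r$.

Our notation for sequences is that of \cite{Gbook}. Thus $\Fc(G)$ is the monoid of finite unordered sequences over $G$ under concatenation $\bdot$, and $T\mid S$ means that $T$ is a subsequence of $S$. A sequence $S$ has length $|S|$, contains $g$ with multiplicity $\vp_g(S)$, and has maximum multiplicity $\h(S)$. The sums of its $n$-term subsequences form the set $\Sigma_n(S)$. For finite $A\subseteq G$, the sequence containing each element of $A$ exactly $n$ times is $A^{[n]}$. An \emph{$n$-setpartition} $\sA=A_1\bdot\ldots\bdot A_n$ is a sequence of $n$ finite, nonempty sets, and $\mathsf S(\sA)$ is the sequence of all their elements. We say $\sA$ is \emph{taken from} $S$ if $\mathsf S(\sA)\mid S$, and then call the remaining terms of $S$ \emph{unused}.

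\medskip

The analog of Kneser's Theorem for $\Sigma_n(S)$ follows from the DeVos--Goddyn--Mohar Theorem \cite{DGM}, and also from the next result \cite[Theorem 14.1]{Gbook}, which we quote in the form given in \cite{IttII}.

\begin{theirtheorem}[Partition Theorem]\label{thm-partition}
Let $G$ be an abelian group, let $n\geq1$, let $S\in\Fc(G)$, and let $S'\mid S$ with $\h(S')\leq n\leq|S'|$. Put $H=\mathsf H(\Sigma_n(S))$ and $X=\{x\in G/H:\;\vp_x(\phi_H(S))\geq n\}$, and let $e_H$ count the terms of $S$ outside $\phi_H^{-1}(X)$. Then some $n$-setpartition $\sA$ taken from $S$ with $|\mathsf S(\sA)|=|S'|$ satisfies one of the following.
\begin{itemize}
\item[1.] $|\sum_{i=1}^nA_i|\geq|S'|-n+1$.
\item[2.] $\Sigma_n(S)=\sum_{i=1}^nA_i$ has at least $((|X|-1)n+e_H+1)|H|$ elements, all unused terms lie in $\phi_H^{-1}(X)$, and $X\subseteq\phi_H(A_i)$ and $|A_i\setminus\phi_H^{-1}(X)|\leq1$ for all $i$.
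\end{itemize}
\end{theirtheorem}

In Item 2, periodicity is known only for the sum of all $n$ sets. In applications one wants it to come from a few sets free of exceptional terms, so that the other terms remain available. Grynkiewicz, Marchan and Ordaz \cite{GMO} showed, for $n\geq\ds(G)$, that $\ds(K)$ of the sets can be made to add up to a coset of a suitable subgroup $K$. Grynkiewicz \cite[Theorem 1.1]{IttII} then weakened the hypothesis on $n$ as follows, using all the sets free of exceptional terms.

\begin{theirtheorem}\label{thm-old}
In the setting of Theorem \ref{thm-partition}, let $G$ be finite and $m=\exp(G/H)$. Suppose that $H$ is trivial or equal to $G$, or $n\geq m+1$, or $n\geq m>|H|$, or $n\geq m$ and $G/H\cong C_2\times C_m$, or $n\geq m-1$ and $G/H$ is cyclic. Then some $n$-setpartition $\sA$ taken from $S$ with $|\mathsf S(\sA)|=|S'|$ satisfies one of the following.
\begin{itemize}
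\item[(i)] $|\sum_{i=1}^nA_i|\geq\min\{|G|,\,|S'|-n+1\}$.
\item[(ii)] $H\neq G$, and there are $\alpha\in G$ and a nontrivial $K\leq H$ such that, with $e_L$ counting the terms of $S$ outside $\alpha+L$,
\begin{itemize}
\item[(a)] $\Sigma_n(S)=\sum_{i=1}^nA_i$ and all unused terms lie in $\alpha+K$;
\item[(b)] $|\Sigma_n(S)|\geq(e_L+1)|L|$ and $e_L\leq\min\{|G/L|-2,\frac{|S'|-n}{|L|}-1\}$ for $L\in\{H,K\}$;
\item[(c)] each $A_i$ meets $\alpha+K$, the first $n-e_K$ lie in $\alpha+K$, and each of the others has one element outside it;
\item[(d)] $\sum_{i=1}^{n-e_K}A_i=(n-e_K)\alpha+K$.
\end{itemize}
\end{itemize}
\end{theirtheorem}

The same conclusions were later obtained for $n\geq\frac12|S'|$ in \cite{equal}. These hypotheses on $n$ serve to force $|X|=1$, and examples in \cite{IttII} show that the bounds in Theorem \ref{thm-old} are optimal for that purpose. Our main result shows that the periodicity in (d) does not depend on having $|X|=1$. It holds for all $n$ and all $G$, and it usually requires far fewer sets.

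\begin{theorem}\label{thm-main}
Let $G$ be an abelian group, let $n\geq1$, let $S\in\Fc(G)$, and let $S'\mid S$ with $\h(S')\leq n\leq|S'|$. Define $H$, $X$ and $e_H$ as in Theorem \ref{thm-partition}. Then some $n$-setpartition $\sA$ taken from $S$ with $|\mathsf S(\sA)|=|S'|$ satisfies one of the following.
\begin{itemize}
\item[(i)] $|\sum_{i=1}^nA_i|\geq|S'|-n+1$.
\item[(ii)] $|\Sigma_n(S)|\leq|S'|-n$, and there are $\alpha\in\phi_H^{-1}(X)$ and a nontrivial $K\leq H$ such that, with
$$W=\phi_H^{-1}(X)\setminus(\alpha+H),\qquad Z=(\alpha+K)\cup W,$$
and $e_K$ counting the terms of $S$ outside $Z$,
\begin{itemize}
\item[(a)] $\Sigma_n(S)=\sum_{i=1}^nA_i$ and all unused terms lie in $Z$;
\item[(b)] $|\Sigma_n(S)|-n|W|\geq(e_H+1)|H|\geq(e_K+1)|K|$ and $e_K\leq n-2$;
\item[(c)] $Z\subseteq A_i+K$ for all $i$, while $A_i\subseteq Z$ for $i\leq n-e_K$ and $|A_i\setminus Z|=1$ for $i>n-e_K$;
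\item[(d)] $\sum_{i=1}^kA_i=kZ$ for all $k\in[d,n-e_K]$, where
\begin{gather*}
d=\min\{n-e_K,\ \ds(K),\ \delta\},\\
\delta=\max\Big\{2,\ \Big\lfloor\frac{2n|K|}{|S'|-n|W|-e_K}\Big\rfloor-1\Big\}.
\end{gather*}
\end{itemize}
\end{itemize}
\end{theorem}

When $|X|=1$ and $H$ is a proper subgroup of a finite group, $W$ is empty and (ii) implies Theorem \ref{thm-old}(ii); the upper bounds for $e_L$ come from $|\Sigma_n(S)|\leq\min\{|G|-|H|,|S'|-n\}$. Even in this case (d) is stronger than before. It restores the bound $\ds(K)$ of \cite{GMO} without assuming $n\geq\ds(G)$, and (b) gives $\delta\leq\max\{2,\frac{2n}{e_K+1}\}$. Each of the three quantities defining $d$ is attained.

\subsection*{Example A}
Let $K_0\leq G$ be finite and let $S=S'=A^{[n]}$, where $0\in A\subseteq K_0$, $nA=K_0$ and $n(|A|-1)\geq|K_0|$. Then (i) fails, and $e_K\leq n-2$ forces $K=K_0$ and $e_K=0$. Any $k$ sets taken from $S$ have their sum in $kA$. If $A$ consists of $0$ and the standard generators of $K_0=C_{m_1}\times\ldots\times C_{m_r}$, then $kA\neq K$ for $k<\ds(K)$. If $K_0=C_q\times C_2$ and $A=\{0,1\}\times C_2$ with $n\geq q-1\geq2$, then $kA\neq K$ for $k<q-1=\delta$. For $n=q-1$, this value is also $n-e_K$.

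\medskip

Next we describe the case $|X|\geq2$. By an \emph{$n$-staircase} we mean a set
\begin{equation}\label{eq-stair}
\{0\}\cup\bigcup_{j=1}^s\big([1,t_j]g_j+L_j\big),\qquad s,t_1,\ldots,t_s\geq1,
\end{equation}
where the $L_j$ are finite subgroups and the groups $M_j=L_j+\la g_j\ra$ satisfy $M_j\leq L_{j+1}$ for $j<s$ and $q_j:=|M_j/L_j|>nt_j$ for all $j$. We allow $q_s=\infty$.

\begin{theorem}\label{thm-shape}
In the setting of Theorem \ref{thm-partition}, suppose $|\Sigma_n(S)|\leq|S'|-n$ and $|X|\geq2$. Let $y_1,\ldots,y_{e_H}$ be the terms of $\phi_H(S)$ outside $X$. Then one of the following holds.
\begin{itemize}
\item[1.] $e_H=0$, and $nX$ is aperiodic with $|nX|=n|X|-1$.
\item[2.] After translating $S$, the set $X$ is an $n$-staircase \eqref{eq-stair}, and $y_i\in a_ig_1+L_1$ for integers $a_i\notin[1,t_1]$. Moreover, with
$$\Delta=\sum_i\dist(a_i,[0,t_1])\quad\mbox{ and }\quad B=\sum_{i:\,a_i=0}\{0,y_i\},$$
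the set $B$ is aperiodic, $\Delta|L_1|+|B|<n$, and $nt_1+\Delta\leq q_1-1$, strictly so if $L_1$ is trivial.
\end{itemize}
In Item 2 we have $|\Sigma_n(S)|=\big(n(|X|-1)+\Delta|L_1|+|B|\big)|H|$. Conversely, any $X$ and $y_i\notin X$ as in Item 2 arise from such a sequence.
\end{theorem}

For $e_H=0$ this concerns only the iterated sumset $nX$, and the possible sets $X$, including those of Item 1, are known from \cite{kemp} for $n=2$ and \cite[Theorem 1.1]{IttI} for $n\geq3$. What is new is the treatment of the exceptional terms.

It is asked at the end of \cite{IttII} whether one can always take $K=H$ in Theorem \ref{thm-old}, and whether an aperiodic sum of two-element sets can lack a unique expression element. The two questions turn out to be equivalent, and we answer them for each group.

\begin{theorem}\label{thm-KH}
For a finite abelian group $Q$, the following are equivalent.
\begin{itemize}
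\item[1.] Theorem \ref{thm-old} holds with $K=H$ whenever $G/H\cong Q$.
\item[2.] Every aperiodic sum of two-element subsets of $Q$ has a unique expression element.
\item[3.] $Q$ is an elementary $2$-group, or $Q\cong C_N$ with $N\leq9$ or $N=11$.
\end{itemize}
If $G/H$ is such a group, or if $e_H\leq3$, then Theorem \ref{thm-main} holds for every $n$ with $K=H$ and with $d$ replaced by $n-e_H$. This can fail for $e_H=4$.
\end{theorem}

In fact $H/K$ can be forced to be any finite abelian group; see Example E.

Finally, \cite[Theorem 3.2]{IttII} is a variant of Theorem \ref{thm-old} for $|S'|\geq|G|+n-1$, and the problem is raised there of finding its optimal range of $n$ in terms of $G/H$. Call $n$ \emph{exceptional} for a finite abelian group $Q$ if there are $G$ and $S'\mid S$ as in Theorem \ref{thm-partition}, with $G/H\cong Q$, $|S'|\geq|G|+n-1$ and $\Sigma_n(S)\neq G$, for which conclusion (ii) of Theorem \ref{thm-old} cannot be achieved.

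\begin{theorem}\label{thm-range}
An integer $n\geq1$ is exceptional for $Q$ if and only if there is a chain $L_1<\ldots<L_{s+1}=Q$, with $s\geq1$ and each $L_{j+1}/L_j$ cyclic of order $q_j>n$, such that
$$q_2\equiv\ldots\equiv q_s\equiv1\pmod n\quad\mbox{ and }\quad2\leq r|L_1|<n,$$
where $r$ is the least positive residue of $q_1$ modulo $n$.
\end{theorem}

For example, the exceptional $n$ for $C_q$ are those with $n<q$ and $q\not\equiv0,1\pmod n$. A non-cyclic elementary $p$-group has none, whereas \cite[Theorem 3.2]{IttII} requires $n\geq p-1$ when $p\geq5$.

\section{Prerequisites}\label{sec-prereq}

We use Kneser's Theorem \cite[Theorem 6.1]{Gbook} in the following form: if $\sum_{i=1}^nA_i$ is aperiodic, then it has at least $\sum_{i=1}^n|A_i|-n+1$ elements. Any partial sum of an aperiodic sumset is aperiodic. We also use the Pigeonhole Bound: if $A$ and $B$ each lie in a $K$-coset and $|A|+|B|>|K|$, then $A+B$ is a $K$-coset.

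The first assertion below is from \cite[Section 4]{GMO}. The second (see also \cite{KL}) follows from it by induction, on factoring out the subgroup generated by a nonzero element of $A$.

\begin{theirtheorem}\label{thm-dstar}
Let $G$ be a finite abelian group. Then $\ds(L)+\ds(G/L)\leq\ds(G)$ for all $L\leq G$. If $0\in A\subseteq G$ and $d\geq\ds(G)$, then $dA=\la A\ra$.
\end{theirtheorem}

The next result is part of Kemperman's Structure Theorem \cite{kemp}. It is not needed for Theorem \ref{thm-main}.

\begin{theirtheorem}\label{thm-kemp}
Let $A$ and $B$ be finite, nonempty subsets of a nontrivial abelian group $M$, with $A+B$ aperiodic and $|A+B|=|A|+|B|-1$. Suppose none of $A$, $B$ and $M\setminus(A+B)$ lies in a coset of a proper subgroup. Then a translate of $A$ equals $A_0\cup([1,t]g+L)$, where $L<M$ is finite, $M=L+\la g\ra$, $0\in A_0\subseteq L$ and $t\geq1$.
\end{theirtheorem}

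This is most easily read from the formulation of Boothby, DeVos and Montejano \cite[Theorem 4.5]{BDM}. In their terms, $(A,B,M\setminus-(A+B))$ is a maximal critical trio. The last hypothesis rules out a beat, so the trio is a pure or impure chord, and each finite member of a chord has the stated form.

We record what Theorem \ref{thm-partition} gives when $|\Sigma_n(S)|\leq|S'|-n$. Item 2 must hold, and $|S'|\leq n|X||H|+e_H$, so
$$n|X||H|-(n-e_H-1)|H|\leq|\Sigma_n(S)|\leq n|X||H|-(n-e_H).$$
Hence $e_H\leq n-2$ and $X\neq\emptyset$. If $y_1,\ldots,y_{e_H}$ are the terms of $\phi_H(S)$ outside $X$, then the aperiodic set $P=\phi_H(\Sigma_n(S))$ satisfies
\begin{equation}\label{eq-P}
P=(n-e_H)X+\sum_{i=1}^{e_H}(X\cup\{y_i\})\quad\mbox{ and }\quad|P|<n|X|.
\end{equation}
Our study of such sumsets rests on the inequality
\begin{equation}\label{eq-double}
2\big(m(x-1)+1\big)+1>(m+1)x\qquad(m\geq1,\ x\geq2),
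\end{equation}
whose two sides differ by $(m-1)(x-2)+1$.

\begin{lemma}\label{lem-overlap}
Let $X$ be a finite subset of an abelian group with $0\in X$ and $|X|\geq2$, let $k\geq2$, and let $y_1,\ldots,y_e\notin X$. Put $P_j=kX+\sum_{i=1}^j(X\cup\{y_i\})$, and suppose $P_e$ is aperiodic with $|P_e|<(k+e)|X|$. Then $|P_j|<(k+j)|X|$ for $j\in[0,e]$, the sets $P_{j-1}+X$ and $P_{j-1}+y_j$ meet for $j\in[1,e]$, and $P_e$ is a proper subset of $\la X\ra$.
\end{lemma}

\begin{proof}
Each $P_j$ is aperiodic, and Kneser's Theorem gives $|P_e|\geq|P_j|+(e-j)|X|$, proving the first claim. It also gives $|P_{j-1}|\geq(k+j-1)(|X|-1)+1$. As $P_{j-1}$ is aperiodic, $|P_{j-1}+X|>|P_{j-1}|$. So if the two sets were disjoint, \eqref{eq-double} would give $|P_j|\geq2|P_{j-1}|+1>(k+j)|X|$, a contradiction. Taking $j=1$ shows $y_1\in\la X\ra$, and by symmetry all $y_i$ lie in $\la X\ra$. Thus $P_e\subseteq\la X\ra$, and aperiodicity excludes equality.
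\end{proof}

\section{Setpartitions}\label{sec-setpartitions}

For a sequence $U$, let $|U|_m=\sum_g\min\{m,\vp_g(U)\}$. Note that
\begin{equation}\label{eq-trunc}
|U|_d\geq\tfrac dn|U|_n\quad\mbox{ for }1\leq d\leq n.
\end{equation}
We begin with three lemmas on filling a finite abelian group $K$ with few sets. The use of Theorem \ref{thm-dstar} for this purpose goes back to \cite{GMO}.

\begin{lemma}\label{lem-fail}
Let $U\in\Fc(K)$ and $d\geq1$ with $|U|_d\geq d+|K|-1$. Suppose no $d$-setpartition taken from $U$ has sumset $K$. Then there is $L<K$ such that $Y=\{y\in K/L:\;\vp_y(\phi_L(U))\geq d\}$ is nonempty and
$$(|Y|-1)d+u+2\leq|K/L|,$$
where $u$ counts the terms of $U$ outside $\phi_L^{-1}(Y)$. If $d\geq\ds(K)$, then $|Y|=1$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-partition} to $\Sigma_d(U)$ with a subsequence of length $|U|_d$. Item 1 is excluded, so Item 2 holds and $\Sigma_d(U)\neq K$. With $L=\mathsf H(\Sigma_d(U))$, this yields the inequality. Since $|\Sigma_d(U)|\leq|U|_d-d$, the discussion leading to \eqref{eq-P} applies. Thus $Y\neq\emptyset$, and we may translate so that $0\in Y$. If $|Y|\geq2$, then Lemma \ref{lem-overlap} shows $dY\neq\la Y\ra$, whence $d<\ds(K/L)\leq\ds(K)$ by Theorem \ref{thm-dstar}.
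\end{proof}

\begin{lemma}\label{lem-based}
Let $U\in\Fc(K)$ have $\vp_0(U)\geq\ds(K)$ and at least $|K/L|-1$ terms outside each subgroup $L\leq K$. Then some setpartition taken from $U$, with at most $\ds(K)$ sets, has sumset $K$.
\end{lemma}

\begin{proof}
We induct on $|K|$, using the empty setpartition if $K$ is trivial. Let $d=\ds(K)\geq1$. If $|U|_d\geq d+|K|-1$ and the claim fails, then Lemma \ref{lem-fail} gives $Y=\{0\}$ and $u\leq|K/L|-2$, contrary to hypothesis.

So assume $|U|_d<d+|K|-1$. As $U$ has at least $|K|-1$ nonzero terms, some $g\neq0$ has $\vp_g(U)>d$. Let $L=\la g\ra$ and take $|L|-1=\ds(L)$ copies of $\{0,g\}$ from $U$. Their sum is $L$. The removed terms lie in $L$, and at least $d-\ds(L)\geq\ds(K/L)$ zeros remain, so the image of the remaining sequence in $K/L$ satisfies the hypotheses. By induction, at most $\ds(K/L)$ further sets have a sum meeting every $L$-coset. Altogether at most $\ds(L)+\ds(K/L)\leq d$ sets are used, and their sum is $K$.
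\end{proof}

A sequence over $K$ satisfies Olson's \emph{coset condition} \cite{olson} if it has at least $|K/L|-1$ terms outside each coset of each subgroup $L\leq K$. The second alternative below is a counterpart for sequences of his bound $|dA|\geq\min\{|K|,\frac{d+1}2|A|\}$ for generating sets $A$ containing $0$ \cite{olson2}.

\begin{lemma}\label{lem-fill}
Let $K$ be nontrivial and $1\leq d\leq n$. Let $U\in\Fc(K)$ satisfy the coset condition and $|U|_n\geq n+|K|-1$. Suppose either that $d\geq\ds(K)$, or that $d\geq2$ and $(d+2)|U|_n>2n|K|$. Then some setpartition taken from $U$, with at most $d$ sets, has sumset $K$.
\end{lemma}

\begin{proof}
Assume there is none. First let $d\geq\ds(K)$. If $\h(U)\geq d$, then Lemma \ref{lem-based} applies to a translate of $U$ and gives a contradiction. Otherwise $|U|_d=|U|\geq d+|K|-1$, and Lemma \ref{lem-fail} contradicts the coset condition.

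Now let $d<\ds(K)$. Then $2\leq d\leq|K|-2$, so $a:=|U|_n/n>2|K|/(d+2)\geq2$. For real $x\geq2$ we have $(x-2)(d-2)\geq0$, that is,
\begin{equation}\label{eq-half}
(x-1)d+2\geq\tfrac12x(d+2).
\end{equation}
By \eqref{eq-trunc} and \eqref{eq-half}, $|U|_d-d+2\geq(a-1)d+2>|K|$. Hence Lemma \ref{lem-fail} applies, and the coset condition forces $|Y|\geq2$. Using \eqref{eq-half} again, $|K/L|\geq\frac12|Y|(d+2)+u$. Since $|U|_n\leq n|Y||L|+u$ and $d+2\leq2n$, we obtain
$$(d+2)|U|_n\leq2n|L|\big(\tfrac12|Y|(d+2)+u\big)\leq2n|K|,$$
contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If the setpartition from Theorem \ref{thm-partition} satisfies (i), we are done. Otherwise $|\Sigma_n(S)|\leq|S'|-n$, and $X\neq\emptyset$. For $D\subseteq G$, put
$$w(D)=\sum_{g\in D}\min\{n,\vp_g(S)\}\leq n|D|.$$
Among the $H$-cosets in $\phi_H^{-1}(X)$, choose $\alpha_0+H$ with $w(\alpha_0+H)$ least, and let $W$ be the union of the others. Theorem \ref{thm-partition} gives
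\begin{equation}\label{eq-start}
n|W|+(e_H+1)|H|\leq|\Sigma_n(S)|\leq|S'|-n.
\end{equation}

\subsection*{Step A} The choice of $K$.

For $D\subseteq\alpha_0+H$, let $e(D)$ count the terms of $S$ outside $D\cup W$. Consider the cosets $D\subseteq\alpha_0+H$, of arbitrary subgroups, that satisfy
$$(e(D)+1)|D|\leq(e_H+1)|H|.$$
The coset $\alpha_0+H$ is one of them. Let $D_0=\alpha+K$ be one that is minimal under inclusion, and put
$$Z=D_0\cup W,\qquad e=e_K=e(D_0),\qquad\lambda=|S'|-n|W|-e.$$
By \eqref{eq-start},
\begin{equation}\label{eq-lambda}
\lambda\geq(e+1)|K|+n-e\geq n+|K|.
\end{equation}
Also $w(Z)\geq|S'|-e=n(|Z|-|K|)+\lambda$. Consequently, for any $K$-coset $D\subseteq Z$ and any other $K$-coset $D'\subseteq Z$,
\begin{equation}\label{eq-weights}
w(D)\geq\lambda\quad\mbox{ and }\quad w(D)+w(D')\geq n|K|+\lambda>n(|K|+1).
\end{equation}
In particular $n|K|\geq\lambda$, which with \eqref{eq-lambda} gives $(n-e-1)(|K|-1)\geq1$. Thus $K$ is nontrivial and $e\leq n-2$, and (b) holds.

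Suppose that $e=0$ and $n<\min\{\ds(K),\delta\}$. Then $e_H=0$, and replacing $K$ by $H$ decreases neither $\ds(K)$ nor $\delta$. After this replacement $d=n$ and $Z=\phi_H^{-1}(X)$, so the setpartition from Theorem \ref{thm-partition} satisfies (ii). We may therefore assume
\begin{equation}\label{eq-cases}
d=\ds(K),\quad\mbox{ or }\quad d=\delta,\quad\mbox{ or }\quad d=n-e\mbox{ with }e\geq1.
\end{equation}

\subsection*{Step B} There is an $n$-setpartition $B_1\bdot\ldots\bdot B_n$ taken from $S$, with all $B_i\subseteq D_0$, such that
$$\sum_{i=1}^dB_i=dD_0,\qquad|B_1|\geq\frac{w(D_0)}n,\qquad\sum_{i=1}^n|B_i|\leq n+|K|-1.$$

Let $U\in\Fc(K)$ consist of the terms of $S$ in $D_0$, translated by $-\alpha$. Then $|U|_n=w(D_0)\geq\lambda\geq n+|K|$. If $u$ terms of $U$ lie outside a coset of $L<K$, then the minimality of $D_0$ gives $(e+u+1)|L|>(e+1)|K|$, so $u>|K/L|-1$. Thus $U$ satisfies the coset condition. If $d=\delta$, then $d\geq2$ and $(d+2)\lambda>2n|K|$ by definition. The same holds if $d=n-e$ with $e\geq1$, because $\lambda>(e+1)|K|$ and
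$$(n-e+2)(e+1)-2n=(e-1)(n-e)+2>0.$$
Hence Lemma \ref{lem-fill} applies in every case of \eqref{eq-cases}. It yields sets $B_1,\ldots,B_c\subseteq D_0$ taken from $S$, with $1\leq c\leq d$ and sum $cD_0$.

Enlarge these sets until each $g\in D_0$ lies in exactly $\min\{c,\vp_g(S)\}$ of them. By \eqref{eq-trunc}, we can then re-index so that $|B_1|\geq w(D_0)/n$. For $j=2,\ldots,c$ in turn, replace $B_j$ by a minimal subset that leaves $B_1+\ldots+B_j$ unchanged. Each remaining element of $B_j$ is needed for some sum, so
$$|B_1+\ldots+B_j|\geq|B_1+\ldots+B_{j-1}|+|B_j|-1.$$
It follows that $\sum_{j=1}^c|B_j|\leq|K|+c-1$. As $w(D_0)\geq n+|K|$, there are enough unused terms in $D_0$ to form singletons $B_{c+1},\ldots,B_n$, completing Step B.

\subsection*{Step C} The other cosets.

Put $B_i(D_0)=B_i$. For a $K$-coset $D\subseteq W$, list each $g\in D$ exactly $\min\{n,\vp_g(S)\}$ times, with equal terms adjacent, and deal the list cyclically into $B_1(D),\ldots,B_n(D)$. No set receives an element twice, none is empty by \eqref{eq-weights}, and
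\begin{gather*}
|B_1(D)|\geq w(D)/n,\qquad|B_2(D)|>w(D)/n-1,\\
|B_1(D)|+|B_2(D)|\geq2w(D)/n.
\end{gather*}
Let $A_i$ be the union of the $B_i(D)$ over all $K$-cosets $D\subseteq Z$, so that $A_i+K=Z$. We claim that
\begin{equation}\label{eq-two}
Z+W\subseteq A_1+A_2.
\end{equation}

Let $D'\subseteq Z$ and $D\subseteq W$ be $K$-cosets. If $D'\neq D$, then \eqref{eq-weights} gives $|B_1(D')|+|B_2(D)|>|K|$. This inequality also holds if $D'=D$ and $w(D)>\frac12n|K|$. In both cases $D'+D\subseteq A_1+A_2$ by the Pigeonhole Bound.

It remains to consider $D'=D$ with $w(D)\leq\frac12n|K|$. By \eqref{eq-weights}, every other $K$-coset in $Z$ then has $w>\frac12n|K|$. In particular $w(D_0)>w(D)$, so the choice of $\alpha_0+H$ shows $K\neq H$. Take $h\in H\setminus K$. The cosets $D+h$ and $D-h$ lie in $W$ and differ from $D$, so $D+D=(D+h)+(D-h)$ is covered by the previous cases. This proves \eqref{eq-two}.

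Now suppose $d\geq2$. Then \eqref{eq-two} gives $(d-1)Z+W\subseteq\sum_{i=1}^dA_i$, while Step B gives $dD_0\subseteq\sum_{i=1}^dA_i$. Hence
\begin{equation}\label{eq-dZ}
\sum_{i=1}^dA_i=dZ.
\end{equation}
If $d=1$, then $|K|=2$, and $|B_1(D)|\geq w(D)/n>1$ for every $K$-coset $D\subseteq Z$. Thus $A_1=Z$, and \eqref{eq-dZ} holds again.

\subsection*{Step D} Completing the setpartition.

Add the $e$ terms $z_1,\ldots,z_e$ of $S$ outside $Z$ to the last $e$ sets, one to each. At most $n|W|+n+|K|-1+e$ terms are now used, which is less than $|S'|$ by \eqref{eq-lambda}. As long as fewer than $|S'|\leq w(Z)+e$ terms are used, some $g\in Z$ lies in fewer than $\min\{n,\vp_g(S)\}$ sets and can be added to another. We continue until $|\mathsf S(\sA)|=|S'|$.

Then (c) holds and all unused terms lie in $Z$. Since $d\leq n-e$, equation \eqref{eq-dZ} persists, and together with (c) it gives (d). In particular $\sum_{i=1}^nA_i$ is $K$-periodic, so
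$$\sum_{i=1}^nA_i=\sum_{i=1}^n(A_i+K)\supseteq(n-e)Z+\sum_{i=1}^e(Z\cup\{z_i\})\supseteq\Sigma_n(S).$$
The reverse inclusion holds because $\sA$ is taken from $S$. This proves (a).
\end{proof}

\section{Iterated Sumsets}\label{sec-iterated}

\begin{proof}[Proof of Theorem \ref{thm-shape}]
Write $e=e_H$ and $k=n-e\geq2$. We use only that the set $P$ in \eqref{eq-P} is aperiodic with $|P|<n|X|$. Assuming Item 1 fails, so that $e\geq1$ or $|P|\leq n|X|-2$, we prove Item 2 and the formula $|P|=n(|X|-1)+\Delta|L_1|+|B|$ by induction on $|X|$. Translate so that $0\in X$, let $M=\la X\ra$, and define $P_j$ as in Lemma \ref{lem-overlap}. That lemma gives $nX\subseteq P\subsetneq M$ and $|kX|<k|X|$.

By Kneser's Theorem, $|(j+1)X|-|jX|\geq|X|-1$ for $j\in[1,k-1]$. Equality holds at least once, and at least twice if $e=0$. In either case it holds for some $j\leq\min\{k-1,n-2\}$. Choose $c\in M\setminus(j+2)X$. Then $c-X\subseteq M\setminus(j+1)X$, so Theorem \ref{thm-kemp} applies to $X$ and $jX$. After translating,
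$$X=X_0\cup([1,t]g+L)\quad\mbox{ with }\quad0\in X_0\subseteq L\quad\mbox{ and }\quad M=L+\la g\ra.$$
Since $mX=mX_0\cup([1,mt]g+L)$ for $m\geq1$, and $nX\neq M$, we have $nt<q:=|M/L|$.

\subsection*{Case 1} $|X_0|\geq2$.

A period of $kX_0$ lies in $L$ and so is a period of $kX$. Hence $kX_0$ is aperiodic, and $k(|X_0|-1)+1\leq|kX_0|<|L|$. Suppose some $y_i$, say $y_1$, lies outside $L$. Then $X\cup\{y_1\}$ meets $t+2$ cosets of $L$. Consider
$$R=[1,kt]g+L+(X\cup\{y_1\})\subseteq P_1\neq M.$$
Adding $\{0,\phi_L(g)\}$ enlarges any finite, nonempty, proper subset of $M/L$. Thus $R$ consists of at least $(t+2)+(kt-1)$ cosets, and $P_1+L=R+\{-g,0\}$ contains a further one. In each $L$-coset that it meets, $P_1$ contains a translate of $kX_0$. Therefore, by \eqref{eq-double},
$$|P_1|\geq(k+1)t|L|+|L|+|kX_0|>(k+1)(t|L|+|X_0|)=(k+1)|X|,$$
contrary to Lemma \ref{lem-overlap}.

So all $y_i$ lie in $L$, and $P=P'\cup([1,nt]g+L)$ with $P'=kX_0+\sum_{i=1}^e(X_0\cup\{y_i\})$. The set $P'$ is aperiodic and $|P'|-n|X_0|=|P|-n|X|$, so the induction hypothesis applies to $X_0$. The translation it requires is by an element of $L$ and fixes $[1,t]g+L$. Adjoining this set as the last step of the staircase completes the case.

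\subsection*{Case 2} $X_0=\{0\}$.

Here $X$ is a staircase with one step. We choose $a_1,\ldots,a_e$ successively so that
\begin{equation}\label{eq-Pj}
P_j=b_j+\big(B_j\cup([1,\ell_j]g+L)\big),
\end{equation}
where
\begin{gather*}
b_j=\sum_{i\leq j,\ a_i<0}y_i,\qquad B_j=\sum_{i\leq j,\ a_i=0}\{0,y_i\},\\
\ell_j=(k+j)t+\sum_{i\leq j}\dist(a_i,[0,t]).
\end{gather*}
This holds for $j=0$. Given it for $j-1$, we have
$$P_{j-1}+X=b_{j-1}+\big(B_{j-1}\cup([1,\ell_{j-1}+t]g+L)\big).$$
This set meets $P_{j-1}+y_j$ by Lemma \ref{lem-overlap}. So $y_j\in a_jg+L$ for an integer $a_j$ with
\begin{equation}\label{eq-dist}
\dist(a_j,[0,t])\leq\ell_{j-1},
\end{equation}
and $a_j\notin[1,t]$ as $y_j\notin X$. Now $P_j$ is the union of these two sets. If $a_j=0$, their initial partial cosets lie in the same $L$-coset. Otherwise, by \eqref{eq-dist}, the initial partial coset of the set that starts later is contained in a full coset of the other. In each case \eqref{eq-Pj} follows.

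Since $P\neq M$, we get $nt+\Delta=\ell_e\leq q-1$, strictly so if $L$ is trivial. A period of $B=B_e$ lies in $L$ and is a period of $P$, so $B$ is aperiodic. Finally, $|P|=n(|X|-1)+\Delta|L|+|B|$, and $|P|<n|X|$ gives $\Delta|L|+|B|<n$. This completes the induction.

\medskip

For the converse, let $X$ and $y_1,\ldots,y_e$ be as in Item 2, in a group $Q$. By Kneser's Theorem, $e\leq\Delta+|B|-1\leq n-2$. Put $k=n-e$ and index the $y_i$ so that those with $a_i=0$ come first. If $a_j\neq0$, then $\dist(a_j,[0,t_1])\leq\Delta-(e-j)\leq k+j-2$. Thus \eqref{eq-dist} holds throughout, and the sumset $P$ of \eqref{eq-P} meets $M_1$ in the set \eqref{eq-Pj} with $j=e$.

This set is aperiodic. Indeed, if $L_1$ is trivial, it is a progression with fewer than $q_1$ terms. Otherwise it meets exactly one $L_1$-coset without filling it, and does so in a translate of $B$. The rest of $P$ is $\bigcup_{j\geq2}([1,nt_j]g_j+L_j)$, which is $M_1$-periodic. So $P$ is aperiodic, and $|P|<n|X|$. The sequence
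\begin{equation}\label{eq-realize}
S=S'=(X\times C_n)^{[n]}\bdot(y_1,0)\bdot\ldots\bdot(y_e,0)\in\Fc(Q\times C_n)
\end{equation}
has $\Sigma_n(S)=P\times C_n$, $H=\{0\}\times C_n$ and $|\Sigma_n(S)|\leq|S|-n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}]
An $n$-staircase $X\subseteq Q$ has $|nX|=1+\sum_jnt_j|L_j|=n(|X|-1)+1$. Setting $L_{s+1}=Q$, we obtain
\begin{equation}\label{eq-missing}
|Q|-|nX|=(|L_1|-1)+\sum_{j=1}^s(q_j-nt_j-1)|L_j|+\sum_{j=1}^s(|L_{j+1}|-|M_j|),
\end{equation}
with every summand non-negative.

Suppose $S'\mid S$ shows $n$ to be exceptional. Then Theorem \ref{thm-main}(ii) holds, and $|X|\geq2$, since otherwise it would give Theorem \ref{thm-old}(ii). From $|G|+n-1\leq|S'|\leq n|X||H|+n-2$ we get $n|X|>|Q|>|nX|$. Thus Item 1 of Theorem \ref{thm-shape} fails, $X$ is a translate of an $n$-staircase, and $1\leq|Q|-|nX|\leq n-2$. In \eqref{eq-missing}, the term $|L_{j+1}|-|M_j|$ is a multiple of $|M_j|>n$, and $|L_j|>n$ for $j\geq2$. Hence $L_{j+1}=M_j$ for all $j$, and $q_j=nt_j+1$ for $j\geq2$. What remains is $|Q|-|nX|=(q_1-nt_1)|L_1|-1$. So $2\leq(q_1-nt_1)|L_1|<n$, and $r=q_1-nt_1$.

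Conversely, given such a chain, let $g_j$ generate $L_{j+1}$ modulo $L_j$, and put $t_1=(q_1-r)/n$ and $t_j=(q_j-1)/n$ for $j\geq2$. The resulting staircase $X$ satisfies Item 2 of Theorem \ref{thm-shape} with no $y_i$, and \eqref{eq-missing} gives $n|X|=|Q|+n-r|L_1|>|Q|$. The sequence \eqref{eq-realize} over $G=Q\times C_n$ therefore has $|S|\geq|G|+n$ and $\Sigma_n(S)\neq G$. More than $n$ of its terms lie outside any given $H$-coset, so Theorem \ref{thm-old}(ii) fails.
\end{proof}

\section{Unique Expression Elements}\label{sec-unique}

\begin{lemma}\label{lem-lift}
Suppose Theorem \ref{thm-main}(ii) holds, and every aperiodic sum of at most $e_H$ two-element subsets of $G/H$ has a unique expression element. Then, after re-indexing the $A_i$, it also holds with $K=H$ and with $d$ replaced by $n-e_H$.
\end{lemma}

\begin{proof}
Let $k=n-e_H$. Re-index the last $e_K$ sets so that $\phi_H(A_i)=X$ for $i\leq k$ and $\phi_H(A_{k+i})=X\cup\{y_i\}$ for $i\in[1,e_H]$. We need only show that $A=\sum_{i=1}^kA_i$ is $H$-periodic. This is clear if $e_H=0$, so let $e_H\geq1$.

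Put $x_0=\phi_H(\alpha)$. Since $A$ is $K$-periodic and $W\subseteq A_i+K$, the set $A$ contains the $H$-coset $x_1+\ldots+x_k$ whenever the $x_i\in X$ are not all $x_0$. It remains to show $k\alpha+H\subseteq A$, and we may assume $kx_0$ is a unique expression element of $kX$.

It suffices to find a unique expression element $p$ of $\sum_{i=1}^n\phi_H(A_i)$ whose expression uses only $x_0$ and the $y_i$. Indeed, the part of $A_{k+i}$ lying over $x_0$, or over $y_i$, is contained in one $K$-coset. So the part of $\sum_{i=1}^nA_i=\Sigma_n(S)$ over $p$, which is a full $H$-coset, is then a translate of $A\cap(k\alpha+H)$.

If $|X|=1$, the hypothesis supplies $p$. Otherwise Item 2 of Theorem \ref{thm-shape} holds. There is no $h\neq0$ with both $x_0\pm h\in X$, and $L_j$ is nontrivial for $j\geq2$. Hence either $x_0=0$, or $L_1$ is trivial and $x_0=t_1g_1$. The latter case becomes the former on translating by $-x_0$ and replacing $g_1$ by $-g_1$ and $a_i$ by $t_1-a_i$. So let $x_0=0$, let $b$ be a unique expression element of $B$, and put $p=b+\sum_{a_i<0}y_i\in M_1$.

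Consider any expression for $p$. The inequalities $nt_j<q_j$ show, for $j=s,\ldots,2$ in turn, that it uses no element of $[1,t_j]g_j+L_j$. Give $y_i$ height $a_i$, and give the elements of $X\cap(ag_1+L_1)$ height $a$, for $a\in[0,t_1]$. The total height of the expression is congruent modulo $q_1$ to $\sum_{a_i<0}a_i$, which is its least possible value, and exceeds this value by at most $nt_1+\Delta<q_1$. So each summand has the least height available in its set. It therefore equals $y_i$ if $a_i<0$, lies in $\{0,y_i\}$ if $a_i=0$, and equals $0$ in all other cases. By the choice of $b$, the expression is unique.
\end{proof}

We next give three families of sums of two-element sets without unique expression elements. Each sum is a finite group with one point removed, and so is aperiodic in any group containing it. The first was suggested by the covers of the cube by hyperplanes in \cite{LR}.

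\subsection*{Example B}
In $C_m\times C_m$ with $m\geq3$, take the sets $\{0,z\}$ with $z=(1,0)$ and $z=(0,1)$, each $m-2$ times, and with $z=(1,1)$ and $z=(1,-1)$, each once. The first $2m-4$ sets add up to the set of points with no coordinate $-1$. The last two add up to $\{(0,0),(2,0),(1,1),(1,-1)\}$. Thus the expressions for $(x-1,y-1)$ come from those of these four points $(u,v)$ with $u\neq x$ and $v\neq y$, and each such point gives at least one. There is no such point if $(x,y)=(1,0)$. The first two qualify if $x=1$ and $y\neq0$, and the last two if $x\neq1$ and $y=0$. In the remaining case, at least one from each pair qualifies.

\subsection*{Example C}
In $C_2\times C_{2m}$ with $m\geq2$, let $a=(1,1)$ and $b=(0,1)$. Take two copies of $\{0,a\}$ and $2m-2$ copies of $\{0,b\}$. Only $(1,0)$ is missing from the sum. An element $(1,y)$ of the sum can use either copy of $a$. An element $(0,y)$ with $y$ odd uses an odd number of the copies of $b$, which can be chosen in several ways. An element $(0,y)$ with $y$ even can use neither or both copies of $a$.

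\subsection*{Example D}
Let $N=10$ or $N\geq12$, and write $N+2=2a+3b$ with $a\geq3$ and $b\geq2$. Take $a$ copies of $\{0,2\}$ and $b$ copies of $\{0,3\}$. Their sum in $\mathbb Z$ is $[0,N+2]\setminus\{1,N+1\}$, so their sum in $C_N$ is $C_N\setminus\{1\}$. Each element of it has the form $2i+3j$ for a point $(i,j)\in[0,a]\times[0,b]$ that is \emph{not a corner}. Indeed, the corners $(0,0)$, $(a,b)$, $(a,0)$ and $(0,b)$ can be replaced by $(a-1,b)$, $(1,0)$, $(a-3,2)$ and $(3,b-2)$, respectively. Such a point gives $\binom ai\binom bj\geq2$ expressions.

\begin{proof}[Proof of Theorem \ref{thm-KH}]
By translating, we may write all two-element sets as $\{0,z_i\}$, and we may change the sign of any $z_i$.

\subsection*{Step A} In any abelian group, an aperiodic sum $P$ of $e\leq3$ two-element sets has a unique expression element.

If not, Kneser's Theorem gives $e+1\leq|P|\leq2^{e-1}$, so $e=3$ and $|P|=4$. Any two of the sets then have a sum of size at most $3$, whence $z_i=\pm z_j$. So we may take all $z_i$ equal to $z$. As $0,z,2z,3z$ are distinct, $0$ has only one expression, a contradiction.

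\subsection*{Step B} Items 2 and 3 are equivalent.

A non-cyclic group of exponent at least $3$ contains $C_p\times C_p$ with $p$ an odd prime, or $C_2\times C_{2m}$ with $m\geq2$. So Examples B--D show that Item 2 implies Item 3.

Conversely, every two-element subset of an elementary $2$-group is periodic. It remains to consider an aperiodic sum $\sum_{i=1}^e\{0,z_i\}$ in $C_N$, where $N\in[3,9]\cup\{11\}$ and, by Step A, $e\geq4$. No $z_i$ has order $2$, so we may represent the $z_i$ by integers with $1\leq z_i<N/2$. We are also free to multiply them all by a unit and normalize again.

Say a list of positive integers has \emph{reach} $m$ if its subset sums in $\mathbb Z$ are exactly $[0,m]$. Appending $z\leq m+1$ then gives reach $m+z$. If the whole list has reach $m$, then $m<N$ by aperiodicity, and $0$ is a unique expression element. So it suffices to find a sublist of reach at least $\lceil N/2\rceil-2$.

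An element of order $o$ occurs at most $o-2$ times, by aperiodicity. Hence the only possible non-units are one $2$ if $N=6$, up to two $2$'s if $N=8$, and one $3$ if $N=9$.
\begin{itemize}
\item If $N\leq6$, some $z_i$ is a unit, and we obtain the sublist $(1)$.
\item If $N=8$, either a unit is repeated and we obtain $(1,1)$, or the list is $(1,2,2,3)$ and contains $(1,2)$.
\item If $N=7$ or $9$, at least three $z_i$ are units. Up to sign there are three units, and doubling permutes them cyclically. We obtain $(1,1,1)$ or $(1,2)$.
\item If $N=11$, doubling acts as the cycle $(1\;2\;4\;3\;5)$. If two neighbors on this cycle occur, we obtain $(1,2,z)$. This has reach at least $4$ unless $z=5$, when doubling gives $(1,2,4)$. If no two neighbors occur, we may assume that $1$ occurs and all $z_i\in\{1,3\}$. Then the list contains $(1,1,1,1)$, $(1,1,3)$ or $(1,3,3,3)$, and multiplication by $4$ turns the last into $(1,1,1,4)$.
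\end{itemize}
In each case the reach is large enough.

\subsection*{Step C} Items 1 and 2 are equivalent.

Assume Item 2, and let $G/H\cong Q$. If conclusion (i) of Theorem \ref{thm-old} cannot be achieved, then Theorem \ref{thm-main}(ii) holds with $H\neq G$. The hypotheses of Theorem \ref{thm-old} force $|X|=1$, by Step A of its proof in \cite{IttII}. Lemma \ref{lem-lift} now gives Item 1.

Conversely, let $P=\sum_{i=1}^e\{0,z_i\}\subseteq Q$ be aperiodic with no unique expression element. Put $\ell=2^e$, $G=Q\times C_\ell\times C_2$ and $n=|G|$. Let $K_0$ be the last factor of $G$, and let
$$S=S'=K_0^{[n]}\bdot(0,1,0)^{[\ell-2]}\bdot(z_1,2^0,0)\bdot\ldots\bdot(z_e,2^{e-1},0).$$
Each $p\in P$ is the sum of the $z_i$ over two different index sets, and these give different sums of the $2^{i-1}$ modulo $\ell$. Two different translates of $[0,\ell-2]$ cover $C_\ell$. Hence $\Sigma_n(S)=P\times C_\ell\times C_2$, and its stabilizer is $H=\{0\}\times C_\ell\times C_2$. We have $n>\exp(Q)$ and $|\Sigma_n(S)|<|G|\leq|S|-n$, so Theorem \ref{thm-old} applies and (i) fails. If (ii) held with $K=H$, then $e_H\leq n$ would force $\alpha\in H$. But no sum of terms of $S$ from $H$ has second coordinate $-1$, so (d) fails.

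\medskip

The final assertions follow from Step A and Lemma \ref{lem-lift}, and from the construction in Step C applied to Example B with $m=3$, which has $e_H=4$.
\end{proof}

We close by showing that, in general, the only restriction on $K\leq H$ is that it be nontrivial.

\subsection*{Example E}
Let $H$ be a finite abelian group with a nontrivial subgroup $K_0$. Put $N=10|H|-2$, $G=C_N\times H$, $n=|G|$ and
$$S=S'=(\{0\}\times K_0)^{[n]}\bdot(\{2,3\}\times H)^{[2]}.$$
We have $\Sigma_j(H^{[2]})=H$ for $0<j<2|H|$. For $j\leq|H|$, fix $j-1$ terms from one copy of $H$ and let a term from the other copy vary; for larger $j$, pass to complements. Example D with $a=b=2|H|$ therefore gives $\Sigma_n(S)=(C_N\setminus\{1\})\times H$. Its stabilizer is $H$, and (i) fails in both Theorem \ref{thm-old} and Theorem \ref{thm-main}. In (ii), the bound $e_K\leq n$ forces $K_0\subseteq\alpha+K$. All terms of $S$ in $H$ belong to $K_0$, so (d) then forces $K=K_0$.

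\end{document}
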